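\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\eps}{\epsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\allowdisplaybreaks

\title{The Consensus Capacity of the Broadcast Channel with Vanishing Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The consensus capacity of a broadcast channel is the largest rate at which the receivers can decode an honest sender, while agreeing with one another whatever a malicious sender transmits. It was previously known for two receivers when the probability of error must be $o(1/n)$. Here it is determined under the usual requirement that the error vanish, for every discrete memoryless channel and any number of receivers. A single-letter formula is derived for receivers that share randomness. Without shared randomness, the capacity equals this formula if the channel supplies a common coin that the sender cannot predict, and otherwise it is the logarithm of the number of common outputs. The codes have error $O(1/\log n)$, and for some channels this order cannot be improved even with two messages.
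\end{abstract}

\section{Introduction}

A transmitter that addresses several receivers may itself be the adversary, and may try to lead them to different messages. Preventing this is the Byzantine generals problem \cite{LSP}. Sangwan, Narayanan and Prabhakaran \cite{SNP} posed it as a channel coding problem, in which one block is sent over a noisy broadcast channel and the receivers cannot confer. They found the resulting \emph{consensus capacity} for two receivers, with the probability of error required to be $o(1/n)$ at blocklength $n$. It is positive exactly when there is a useful \emph{common channel}, that is, an informative output that both receivers can compute with certainty. They also pointed out that the $o(1/n)$ requirement matters: a positive rate can be achievable with vanishing error when their formula gives zero, and randomness shared by the receivers can help. To our knowledge, the capacity under the standard criterion of vanishing error has remained open, even for two receivers.

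In this paper, we find this capacity for every discrete memoryless broadcast channel with any number of receivers (Corollary~\ref{cor:capacity}). We first give a single-letter formula for the case in which the receivers share randomness hidden from the sender. We then show that the capacity \emph{without} shared randomness obeys a dichotomy, reminiscent of Ahlswede's for the arbitrarily varying channel (AVC) \cite{Ahlswede}. If some input letter satisfies an explicit condition, the receivers can draw a common coin from the channel noise, and the formula is achieved. If none does, the optimal code size at small error is exactly $|\calV|^n$, where $\calV$ is the output alphabet of the common channel. The coin selects a decoding threshold at which the sender cannot aim, an idea from randomized Byzantine agreement \cite{Rabin}. We build it from common parts in the sense of G\'acs and K\"orner \cite{GK} and the iterated majority function of Ben-Or and Linial \cite{BL}. A single codebook is made to withstand all malicious inputs by a Chernoff argument used for the AVC in \cite{CN,KK}. The converse combines a many-party form of Witsenhausen's theorem \cite{Wit} with one-coordinate changes of the input, which were also used in \cite{SNP}.

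\section{Preliminaries}

\subsection{Notation}

For a finite set $\calX$ and $A\subseteq\calX$, we write $\calP(A)$ for the distributions on $\calX$ supported in $A$, and $\delta_x$ for the point mass at $x$. If $P$ is a distribution and $W$ a channel, then $PW$ is the output distribution and $I(P,W)$ is the mutual information. The cascade of channels $Q$ and $W$ is $QW$. The distance $\dist(P,\calQ)$ from a distribution to a set is measured in the $\ell_1$ norm, so that $\dist(P,\calP(A))=2P(\calX\setminus A)$ for nonempty $A$. We let $[M]=\{1,\ldots,M\}$ and take logarithms to base $2$. The symbol $a$ denotes a positive constant that depends only on the channel and may change between occurrences.

\subsection{Problem Description}

A broadcast channel with $K\ge2$ receivers is a conditional distribution $W(y_1,\ldots,y_K|x)$ on finite alphabets $\calX,\calY_1,\ldots,\calY_K$, used memorylessly. Its marginal to receiver $k$ is $W_k$. An $(M,n,\eps)$ code has an encoder $\phi:[M]\to\calX^n$ and decoders $\psi_k:\calY_k^n\to[M]\cup\{\bot\}$, whose decisions $D_k=\psi_k(Y_k^n)$ satisfy
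\begin{align}
\bbP(D_1=\cdots=D_K=m\,|\,X^n=\phi(m))&\ge1-\eps,\label{eq:validity}\\
\bbP(D_1=\cdots=D_K\,|\,X^n=x^n)&\ge1-\eps\label{eq:agreement}
\end{align}
for all $m\in[M]$ and all $x^n\in\calX^n$. The maximal $M$ for given $n$ and $\eps$ is denoted $M^\star(n,\eps)$. The consensus capacity $C$ is the supremum of the rates $R$ for which there are $(\lceil2^{nR}\rceil,n,\eps_n)$ codes with $\eps_n\to0$.

In a \emph{random code}, the decoders may also use a shared random variable that is independent of the input and the channel noise. The corresponding capacity is $C_r$, and clearly $C\le C_r$. Codes are deterministic unless stated otherwise.

\begin{remark}
As in \cite{SNP}, a malicious sender knows the code but does not observe the outputs. By averaging, \eqref{eq:agreement} also holds for any random input. A stochastic encoder would not help, since for each message some realization of the codeword satisfies \eqref{eq:validity}.
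\end{remark}

\section{Common Coin Construction}

Two structures associated with the channel govern our results. The first describes the deviations that a sender can hide. For $P,P'\in\calP(\calX)$, write $P\approx_kP'$ if $PW_k=P'W_k$. Call $P$ and $P'$ \emph{equivalent}, written $P\equiv P'$, if they are joined by a finite chain of such links, where $k$ may vary along the chain. A set of distributions is \emph{saturated} if it contains every distribution equivalent to one of its members. A set of letters $F$ is \emph{closed} if $\calP(F)$ is saturated. Intersections of closed sets are closed, so each $A\subseteq\calX$ lies in a smallest closed set $\langle A\rangle$. Define the linear space
\begin{equation}
\Lambda(F)=\sum_{k=1}^K\{z\in\mathbb{R}^{\calX}:\supp z\subseteq F,\ zW_k=0\}
\end{equation}
and, for each letter $u$, the closed set and the polytope
\begin{equation}
F_u=\langle\{u\}\rangle,\qquad
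\calQ_u=\big(\delta_u+\Lambda(F_u)\big)\cap\calP(F_u).
\end{equation}

The second structure describes what the receivers see in common. For nonempty $A\subseteq\calX$, let $\Gamma(A)$ be the graph whose vertices are the pairs $(k,y)$ with $W_k(y|x)>0$ for some $x\in A$. Whenever $W(y_1,\ldots,y_K|x)>0$ with $x\in A$, the vertices $(1,y_1),\ldots,(K,y_K)$ are joined to one another. If the input is in $A$, then all $K$ outputs lie in one connected component of $\Gamma(A)$, which every receiver can identify. We call this component the \emph{common part for $A$}. The common part for $\calX$ is the output $V$ of the common channel of \cite{SNP}, and $\calV$ denotes the set of components of $\Gamma(\calX)$.

Let $S_u$ be the set of letters $x\in F_u$ such that the common part for $F_u$ is almost surely constant when $x$ is sent. We say that $u$ is a \emph{coin letter} if
\begin{equation}\label{eq:coin_letter}
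\text{no distribution in $\calP(S_u)$ is equivalent to $\delta_u$.}
\end{equation}
The next theorem explains the name.

\begin{theorem}\label{thm:coin}
Let $u$ be a coin letter. For all sufficiently large $N$ there are a positive integer $J\le\log N$ and functions $\chi_k:\calY_k^N\to[J]\cup\{\bot\}$ such that, for every input $x^N$, the values $Z_k=\chi_k(Y_k^N)$ satisfy
\begin{align}
\bbP(Z_1=\cdots=Z_K)&\ge1-a/\log N,\label{eq:coin1}\\
\bbP(Z_1=j)&\le a/\log N\quad\text{for all }j\in[J].\label{eq:coin2}
\end{align}
Moreover, if $x^N=(u,\ldots,u)$, then
\begin{equation}\label{eq:coin3}
\bbP(Z_1=\bot)\le a/\log N.
\end{equation}
\end{theorem}

Thus a malicious sender can make the receivers abort together, but it cannot make any value of the coin likely. The receivers extract an index $j$ from the common part for $F_u$. This index is reliable only if the sender has stayed close to $u$, and each receiver can estimate the deviation only within a constant factor $\kappa$. They therefore use the following rule: \emph{output $j$ if the estimated deviation is at most $\kappa^{2j}$, and abort otherwise.} The index thus chooses the threshold for its own test. This is sound because any input that could pass the loosest threshold already makes $j$ common and nearly uniform.

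\begin{remark}
Letters outside $F_u$ in about $\sqrt N$ positions may be statistically invisible, and in these positions the receivers may read different common parts. The extractor must tolerate that many corruptions, which rules out a parity or a plain majority. Iterated majority tolerates about $N^{0.63}$.
\end{remark}

Four lemmas are needed to prove Thm.~\ref{thm:coin}. We begin with the shape of an equivalence class.

\begin{lemma}\label{lemma:classes}
Let $P\in\calP(\calX)$, $F=\langle\supp P\rangle$, and $\calQ=(P+\Lambda(F))\cap\calP(F)$. Then:
(a) some $P^\circ\equiv P$ has support $F$;
(b) $\calQ$ is saturated, and is the topological closure of the equivalence class of $P$;
(c) if $Q\in\calQ$ and $\langle\supp Q\rangle=F$, then $Q\equiv P$.
\end{lemma}
\begin{IEEEproof}
Mixing each element of a chain with a fixed distribution gives another chain. Hence the class of $P$ is convex, and it has a member $P^\circ$ whose support $A$ contains the supports of all members. Suppose that $Q\in\calP(A)$ and $Q'\equiv Q$. We may write $P^\circ=\alpha Q+(1-\alpha)Q''$ with $\alpha>0$ and $Q''$ a distribution. Then $\alpha Q'+(1-\alpha)Q''\equiv P$, so $\supp Q'\subseteq A$. Thus $A$ is closed, which gives $F\subseteq A$. Also $A\subseteq F$ because $F$ is closed. This proves (a).

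A chain that starts in $\calP(F)$ stays there, and each of its steps is in $\Lambda(F)$. So $\calQ$ is saturated, and contains the class of $P$. Now let $Q\in\calQ$ have support $F$, and write $Q-P^\circ=z_1+\cdots+z_K$ with $\supp z_k\subseteq F$ and $z_kW_k=0$. The entries of each $z_k$ sum to zero. Starting at $P^\circ$, take the steps $z_1/\nu,\ldots,z_K/\nu$, and repeat them $\nu$ times. This path stays within $O(1/\nu)$ of the segment from $P^\circ$ to $Q$, on which the probabilities of all letters in $F$ are bounded away from zero. For large $\nu$ it is therefore a chain of distributions, and $Q\equiv P$. Such $Q$ are dense in $\calQ$, which proves (b).

For (c), apply (a) to $Q$ to obtain $Q^\circ\equiv Q$ with support $F$. By saturation $Q^\circ\in\calQ$, so $Q^\circ\equiv P$ by the previous paragraph.
\end{IEEEproof}

The next lemma is a form of Hoffman's bound \cite{Hoffman}. It applies to $\ell_1$ distances from polytopes, which are convex and piecewise linear.

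\begin{lemma}\label{lemma:hoffman}
Let $f,g\ge0$ be convex piecewise linear functions on $\calP(\calX)$, and suppose that $f$ vanishes wherever $g$ does. Then $f\le cg$ for some constant $c$.
\end{lemma}
\begin{IEEEproof}
Divide $\calP(\calX)$ into finitely many polytopes on which $g$ is affine, and choose $c$ so that $f\le cg$ at all of their vertices. Convexity of $f$ extends this to each polytope.
\end{IEEEproof}

Given a set $B$ of time indices, let $\hat P_B$ be the type of the input on $B$, and let $\hat P_{k,B}$ be the type of the output of receiver $k$ on $B$. For a polytope $\calQ\subseteq\calP(\calX)$, define the scores
\begin{align}
\sigma(B,\calQ)&=1+|B|^{2/5}\dist(\hat P_B,\calQ),\\
\sigma_k(B,\calQ)&=2+|B|^{2/5}\dist(\hat P_{k,B},\calQ W_k).
\end{align}
The first is determined by the input. The second can be computed by receiver $k$.

\begin{lemma}\label{lemma:scores}
There is a constant $\kappa\ge3$, depending only on $W$, with the following property. Let $\calQ$ be one of the polytopes $\calQ_u$, or $\calP(G)$ for a nonempty closed set $G$. For every input and every nonempty $B$, with probability at least $1-ae^{-|B|^{1/5}/a}$,
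\begin{equation}\label{eq:comparable}
\sigma(B,\calQ)/\kappa\le\sigma_k(B,\calQ)\le\kappa\,\sigma(B,\calQ)\quad\text{for all }k.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $d(P)=\dist(P,\calQ)$ and $d_k(P)=\dist(PW_k,\calQ W_k)$. Channels contract the $\ell_1$ norm, so $d_k\le d$. Since $\calQ$ is saturated, $d_k(P)=0$ implies $d(P)=0$. There are finitely many pairs $(k,\calQ)$, so Lemma~\ref{lemma:hoffman} gives one $\kappa\ge3$ with $d\le\kappa d_k$ for all of them. By Hoeffding's inequality, with the stated probability,
$\|\hat P_{k,B}-\hat P_BW_k\|_1\le|B|^{-2/5}$ for all $k$. In that case $\sigma_k-|B|^{2/5}d_k(\hat P_B)$ lies in $[1,3]$, and so $\sigma/\kappa\le\sigma_k\le3\sigma$.
\end{IEEEproof}

The \emph{iterated majority} of $3^h$ signs is found by placing them at the leaves of a ternary tree of depth $h$ and taking the majority at each node. The following property is from \cite{BL}; we include the short proof.

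\begin{lemma}\label{lemma:majority}
Let $E$ be a set of leaves, and let the other leaves hold independent uniform signs. With probability at least $1-|E|2^{-h}$, the iterated majority is the same for all assignments to $E$.
\end{lemma}
\begin{IEEEproof}
Set the leaves in $E$ to $+1$. A node whose children have means $\mu_1,\mu_2,\mu_3\in[0,1]$ has mean $(\mu_1+\mu_2+\mu_3-\mu_1\mu_2\mu_3)/2$, which lies in $[0,1]$ and is at most half their sum. So the root has mean $\mu\le|E|2^{-h}$. Setting $E$ to $-1$ gives mean $-\mu$. By monotonicity, the root depends on the assignment to $E$ with probability exactly $\mu$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:coin}]
Write $F=F_u$ and $S=S_u$. If $\calQ_u\cap\calP(S)$ is empty, let $G=\emptyset$. Otherwise this convex set has a member $Q$ whose support contains the supports of all members, and we let $G=\langle\supp Q\rangle\subseteq F$. In both cases $u\notin G$. Indeed, $u\in G$ would give $G=F$, and then $Q\equiv\delta_u$ by Lemma~\ref{lemma:classes}(c), contrary to \eqref{eq:coin_letter}. By Lemma~\ref{lemma:hoffman}, for all $P\in\calP(\calX)$,
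\begin{equation}\label{eq:forced_noise}
P(\calX\setminus G)\le a\big[P(F\setminus S)+\dist(P,\calQ_u)\big],
\end{equation}
since the right side vanishes only on $\calQ_u\cap\calP(S)\subseteq\calP(G)$.

For a large integer $h$, let $\ell=\lceil2^{h/20}\rceil$, and let $J=2^r$ be the largest power of two with
\begin{equation}\label{eq:J_def}
\kappa^{2J+1}\le\ell^{1/10}.
\end{equation}
Take the largest $h$ with $r3^h\ell\le N$. Then $h$ and $J$ are both $\Theta(\log N)$, and $J\le h\le\log N$. Form $r3^h$ disjoint blocks of $\ell$ channel uses, and call their union $B_0$. Any remaining outputs are ignored.

Label the components of $\Gamma(F)$ by distinct elements of $\mathbb{Z}_q$, where $q\ge2$ is a fixed power of two. Let $\beta(z)=1$ for $z\in\{0,\ldots,q/2-1\}$, and $\beta(z)=-1$ for the other $z\in\mathbb{Z}_q$. Receiver $k$ replaces each output by the label of its component, using $0$ if the output is not a vertex of $\Gamma(F)$. It assigns to each block the sign $\beta(\text{sum of the labels})$. Taking iterated majorities over $r$ disjoint groups of $3^h$ blocks gives $r$ signs, which it reads as an index $j_k\in[J]$. Next let
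\begin{multline}\label{eq:tau_def}
\tau=\max\Big\{\sigma(B_0,\calQ_u),\ \max_B\sigma(B,\calQ_u),\\
\max_B\,\ell^{2/5}\big/\sigma(B,\calP(G))\Big\}
\end{multline}
where $B$ ranges over the blocks, and the last term is omitted if $G=\emptyset$. Define $\tau_k$ in the same way from $\sigma_k$. Set $Z_k=j_k$ if $\tau_k\le\kappa^{2j_k}$, and $Z_k=\bot$ otherwise.

Fix the input, so that $\tau$ is a constant. By Lemma~\ref{lemma:scores} and the union bound, the event
\begin{equation}
\calE=\{\tau/\kappa\le\tau_k\le\kappa\tau\text{ for all }k\}
\end{equation}
has probability $1-2^{-\Omega(h)}$, uniformly in the input. For the input $(u,\ldots,u)$ we have $\tau=1$, because $u\notin G$. No receiver then aborts on $\calE$, which proves \eqref{eq:coin3}. If $\tau>\kappa^{2J+1}$, then every receiver aborts on $\calE$, and \eqref{eq:coin1}--\eqref{eq:coin2} hold. By \eqref{eq:J_def}, it remains to consider inputs with $\tau\le\ell^{1/10}$.

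Call a block \emph{clean} if all its inputs are in $F$. Since $\calQ_u\subseteq\calP(F)$, the first term of \eqref{eq:tau_def} shows that the number of inputs in $B_0$ outside $F$, and hence of unclean blocks, is at most
\begin{equation}\label{eq:unclean}
\ell^{1/10}|B_0|^{3/5}=r^{3/5}\,3^{3h/5}\,\ell^{7/10}\le2^{0.99h}
\end{equation}
for large $h$. Here we have used $\frac35\log3+\frac7{200}<0.987$. The other two terms show that every block $B$ satisfies
\begin{equation}
\dist(\hat P_B,\calQ_u)\le\ell^{-3/10},\qquad
\hat P_B(\calX\setminus G)\ge\tfrac14\ell^{-1/10},
\end{equation}
where the second bound is trivial if $G=\emptyset$. By \eqref{eq:forced_noise}, for large $h$ every block contains at least $\ell^{4/5}$ letters of $F\setminus S$.

On a clean block, all receivers compute the same sign. To bound its bias, let $\zeta$ be a primitive $q$th root of unity. As $\beta(z+q/2)=-\beta(z)$, we have $\beta(z)=\sum_{s\text{ odd}}b_s\zeta^{sz}$ with $0<s<q$ and $|b_s|\le1$. For odd $s$, the map $z\mapsto\zeta^{sz}$ is injective on $\mathbb{Z}_q$. A letter of $F\setminus S$ produces a label $T$ that is not constant, so $|\bbE\zeta^{sT}|\le\rho$ for a fixed $\rho<1$. The labels are independent, so the sign has mean at most $q\rho^{\ell^{4/5}}$ in absolute value. The signs of all the clean blocks can therefore be coupled with independent uniform signs, with failure probability $2^{-\Omega(h)}$.

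Give the unclean blocks fresh uniform signs as well, and let $j^\star$ be the index computed from all these uniform signs. It is uniform on $[J]$. By \eqref{eq:unclean} and Lemma~\ref{lemma:majority},
\begin{equation}
\bbP(j_1=\cdots=j_K=j^\star)\ge1-2^{-\Omega(h)}-r2^{-0.01h}.
\end{equation}
This proves \eqref{eq:coin2}. On this event and $\calE$, the $Z_k$ can differ only if $\tau/\kappa\le\kappa^{2j^\star}<\kappa\tau$. At most one value of $j^\star$ has this property, which proves \eqref{eq:coin1}.
\end{IEEEproof}

\section{Capacity Results}

Define the single-letter quantity
\begin{equation}\label{eq:Cstar}
C^\star=\max_{P\in\calP(\calX)}\ \min_{\substack{Q:\ Q(\cdot|u)\in\calQ_u\\ \text{for all }u\in\calX}}\ \min_{k\in[K]}\ I(P,QW_k).
\end{equation}
The channel $Q$ represents deviations from a codeword that the receivers are forced to accept. We state the converse and achievability results in turn.

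\begin{theorem}\label{thm:converse}
(a) For every channel, $C_r\le C^\star$.
(b) If there is no coin letter, then there exists $\eps_0>0$ such that $M^\star(n,\eps)\le|\calV|^n$ for all $n$ and all $\eps\le\eps_0$.
\end{theorem}

\begin{theorem}\label{thm:achievability}
(a) For $0\le R<C^\star$, there are random $(\lceil2^{nR}\rceil,n,\eps_n)$ codes with $\eps_n=O(1/\log n)$. If there is a coin letter, the codes can be taken deterministic.
(b) If there is no coin letter, then there is a $(|\calV|^n,n,0)$ code for every $n$.
\end{theorem}

These bounds meet for every channel, and give our main result.

\begin{corollary}\label{cor:capacity}
For any discrete memoryless broadcast channel with $K\ge2$ receivers, $C_r=C^\star$ and
\begin{equation}
C=\begin{cases}C^\star&\text{if there is a coin letter,}\\ \log|\calV|&\text{otherwise.}\end{cases}
\end{equation}
\end{corollary}

The result is simplest when, for each $k$, the rows of $W_k$ are distinct extreme points of their convex hull. Then $F_u=\{u\}$ and $\calQ_u=\{\delta_u\}$, so $C^\star$ is the ordinary common-message capacity $\max_P\min_kI(P,W_k)$. In this case $u$ is a coin letter exactly when $\Gamma(\{u\})$ is disconnected. Of the two examples below, the first exhibits both sides of the dichotomy, and the second shows that the error in Thm.~\ref{thm:achievability}(a) is of the best possible order.

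\begin{example}[Binary symmetric marginals]\label{ex:binary}
Let all alphabets be $\{0,1\}$, and let $0<p<1/2$. On input $0$, all receivers observe the same Bernoulli$(p)$ bit. On input $1$, they observe independent Bernoulli$(1-p)$ bits. Then $|\calV|=1$, so the common channel is useless, and the two-receiver capacity of \cite{SNP} is zero. However, $0$ is a coin letter, so $C=1-H(p)$ for every $K$, where $H$ is the binary entropy function. Suppose instead that the outputs are also independent on input $0$. The marginals, and hence $C_r$, are unchanged. But there is now no coin letter, and $M^\star(n,\eps)=1$ for all small $\eps$.
\end{example}

\begin{example}[Logarithmic error decay]
Take the first channel of Example~\ref{ex:binary} with $K=2$. Add an input $2$ that gives independent outputs, with $W_k(1|2)=p+(1-2p)k/3$. We still have $\calQ_0=\{\delta_0\}$ and $\calQ_1=\{\delta_1\}$, and $0$ is still a coin letter. Each marginal has capacity $1-H(p)$, so $C=1-H(p)$. We claim that every code with $M\ge2$, random or not, has
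\begin{equation}\label{eq:log_lower}
\eps\ge\frac1{12\log n+33}.
\end{equation}
Let $P_s=(1-s)\delta_0+s\delta_1$. For $s\le1/3$,
\begin{align*}
P_s&\approx_1(1-3s)\delta_0+3s\delta_2\approx_2P_{2s},\\
P_{1-s}&\approx_2(1-3s)\delta_1+3s\delta_2\approx_1P_{1-2s},
\end{align*}
and $P_{1/3}\approx_1\delta_2\approx_2P_{2/3}$. Let $j=\lceil\log n\rceil+1$ and $s=2^{-j}/3$. Then $P_s$ and $P_{1-s}$ are joined to $\delta_2$ by chains of $2j+1$ links. Replace each $0$ and $1$ in the codeword $\phi(m)$ by an independent draw from $P_s$ and $P_{1-s}$ respectively. This changes the codeword with probability at most $1/6$. By Lemma~\ref{lemma:chain} below, the input $(2,\ldots,2)$ is decoded to $m$ with probability at least $5/6-(4j+3)\eps$. This holds for two different messages, so $(4j+3)\eps\ge1/3$, which gives \eqref{eq:log_lower}.
\end{example}

The proofs of Thms.~\ref{thm:converse} and \ref{thm:achievability} use four more lemmas. By \emph{input $(P_1,\ldots,P_n)$} we mean that the $X_i$ are independent with $X_i\sim P_i$. The first lemma shows that a decision is carried along chains. Its loss does not grow with $n$, because all coordinates move at once.

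\begin{lemma}\label{lemma:chain}
Consider an $(M,n,\eps)$ code, possibly random. Suppose that each $P_i$ is joined to $P_i'$ by a chain of at most $t$ links. If all receivers decide $m$ with probability at least $1-\lambda$ under input $(P_1,\ldots,P_n)$, then they do so with probability at least $1-\lambda-Kt\eps$ under input $(P_1',\ldots,P_n')$.
\end{lemma}
\begin{IEEEproof}
If $P_i\approx_kP_i'$ for all $i$ with the same $k$, then $D_k$ has the same law under both inputs. By \eqref{eq:agreement}, the loss is then at most $\eps$. In general, we advance all the chains by one link using $K$ moves of this kind, where move $k$ changes only those coordinates whose link is $\approx_k$. Doing this $t$ times gives the claim.
\end{IEEEproof}

The second lemma extends to $K$ parties the theorem of \cite{Wit} that agreement on a random value requires a common part.

\begin{lemma}\label{lemma:witsenhausen}
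Let $\calD$ be a finite set of input distributions $P$ for which $\Gamma(\supp P)$ is connected. There is a constant $c$, depending only on $W$ and $\calD$, with the following property. For every $(M,n,\eps)$ code and every input in $\calD^n$, some $d\in[M]\cup\{\bot\}$ satisfies $\bbP(D_1=d)\ge1-c\eps$.
\end{lemma}
\begin{IEEEproof}
For $P\in\calD$, let $E_k$ be conditional expectation given $Y_k$, which is an orthogonal projection in $L^2(PW)$. Let $T_P=E_K\cdots E_1$. A function whose norm is not reduced by $T_P$ is fixed by every $E_k$, and so is constant by connectedness. As the space is finite dimensional and $\calD$ is finite, there exists $\rho<1$ such that each $T_P$ has norm at most $\rho$ on functions of mean zero.

Now take input $(P_1,\ldots,P_n)\in\calD^n$, and let $E_k$ denote conditional expectation given $Y_k^n$. Then $T=E_K\cdots E_1$ equals $T_{P_1}\otimes\cdots\otimes T_{P_n}$. Each factor fixes constants and preserves mean zero, so $T$ also has norm at most $\rho$ on functions of mean zero. Hence, for any function $f$ of the outputs,
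\begin{equation}
(1-\rho)\|f-\bbE f\|_2\le\|f-Tf\|_2\le\sum_k\|f-E_kf\|_2
\end{equation}
where the second step uses $f-Tf=\sum_kE_K\cdots E_{k+1}(f-E_kf)$. Take $f=\mathbf{1}(D_1=d)$, for which $\|f-E_kf\|_2\le\|f-\mathbf{1}(D_k=d)\|_2$. Squaring, applying the Cauchy--Schwarz inequality and summing over $d$ gives
\begin{multline}
(1-\rho)^2\Big(1-\sum_d\bbP(D_1=d)^2\Big)\\
\le2K\sum_k\bbP(D_1\ne D_k)\le2K^2\eps.
\end{multline}
The lemma follows since $\max_d\bbP(D_1=d)\ge\sum_d\bbP(D_1=d)^2$.
\end{IEEEproof}

Call a letter $u$ \emph{terminal} if $\Gamma(F_u)$ is connected. The third lemma is our only use of the absence of coin letters.

\begin{lemma}\label{lemma:descent}
If $u$ is neither terminal nor a coin letter, then there exists $Q_u\equiv\delta_u$ such that $F_x\subsetneq F_u$ for all $x\in\supp Q_u$.
\end{lemma}
\begin{IEEEproof}
Since \eqref{eq:coin_letter} fails, we may take $Q_u\equiv\delta_u$ in $\calP(S_u)$. For a component $w$ of $\Gamma(F_u)$, let $F^w$ be the set of letters in $F_u$ whose outputs lie in $w$ almost surely. Suppose that $P\in\calP(F^w)$ and $P'\approx_kP$. Then $P'\in\calP(F_u)$, and under $P'$ the output of receiver $k$ lies in $w$ almost surely, so $P'\in\calP(F^w)$. Thus $F^w$ is closed. It is a proper subset of $F_u$, because some letter of $F_u$ reaches another component. Each $x\in S_u$ belongs to some $F^w$, and then $F_x\subseteq F^w$.
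\end{IEEEproof}

The last lemma provides the codebook. It uses the doubly exponential Chernoff bound of \cite[Lemma A1]{CN} and \cite[Lemma 2]{KK}, of which we need only the independent case.

\begin{lemma}\label{lemma:codebook}
Fix $R\ge0$ and $\eta>0$, and let $L=\lceil\eta^{-1}\log|\calX|\rceil$ and $M=\lceil2^{nR}\rceil$. Let $n'\le n$, let $U$ be uniform on a set $\calT\subseteq\calX^{n'}$, and let $p:\calT\times\calX^{n'}\to[0,1]$ satisfy
\begin{equation}\label{eq:mu}
\bbE\,p(U,x)\le\mu:=2^{-n(R+4\eta)}\quad\text{for all }x\in\calX^{n'}.
\end{equation}
If $n$ is sufficiently large, there are $c_1,\ldots,c_M\in\calT$ and sets $H(x)\subseteq[M]$ such that, for all $x$ and $m$,
\[
|H(x)|\le L,\quad H(c_m)\subseteq\{m\},\quad
\sum_{m'\notin H(x)}p(c_{m'},x)\le2^{-n\eta}.
\]
\end{lemma}
\begin{IEEEproof}
Draw independent copies $U_1,\ldots,U_{2M}$ of $U$. Let $\gamma=2^{-2n\eta}$, and let $H(x)$ be the set of $m$ with $p(U_m,x)>\gamma$. By Markov's inequality, $\bbP(m\in H(x))\le\mu/\gamma$. For large $n$ we have $2M\mu/\gamma\le2^{-n\eta}$, so
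\begin{equation}\label{eq:heavy}
\bbP(|H(x)|>L)\le2^{-n\eta(L+1)}\le|\calX|^{-n}2^{-n\eta}.
\end{equation}
The variables $f_m=p(U_m,x)\mathbf{1}(m\notin H(x))$ are independent and lie in $[0,\gamma]$. Since $2^s\le1+s$ on $[0,1]$, we have $\bbE2^{f_m/\gamma}\le e^{\mu/\gamma}$, and so
\begin{equation}\label{eq:light}
\bbP\Big(\sum_mf_m>2^{-n\eta}\Big)\le e^{2M\mu/\gamma}\,2^{-2^{n\eta}}\le e\,2^{-2^{n\eta}}.
\end{equation}
Both \eqref{eq:heavy} and \eqref{eq:light} still vanish after a union bound over $x$. Finally, by independence, $H(U_m)$ contains an index other than $m$ with probability at most $2^{-n\eta}$. With probability tending to one, at least $M$ indices avoid this event. We keep $M$ of them, and restrict each $H(x)$ accordingly.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:converse}]
For (a), consider random codes of rate $R$ with $\eps_n\to0$. Keep only the messages whose codewords have the most frequent type $P^{(n)}$. There are $M_n\ge2^{nR}(n+1)^{-|\calX|}$ of these. Pass to a subsequence on which $P^{(n)}$ converges to some $P$. Fix $k$, and fix a channel $Q$ with $Q(\cdot|u)\equiv\delta_u$ for all $u$. These equivalences use at most $t$ links, where $t$ does not depend on $n$.

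Let the sender choose one of the $M_n$ messages uniformly, and pass its codeword through $Q$ before transmitting. By Lemma~\ref{lemma:chain}, receiver $k$ recovers the message with probability at least $1-(Kt+1)\eps_n$. The shared randomness is independent of the message and the outputs. Thus Fano's inequality and concavity of mutual information give
\begin{equation}
\big(1-(Kt+1)\eps_n\big)\log M_n\le1+nI(P^{(n)},QW_k).
\end{equation}
It follows that $R\le I(P,QW_k)$. By Lemma~\ref{lemma:classes}(b) and continuity, this extends to all $Q$ in \eqref{eq:Cstar}. Hence $R\le C^\star$.

For (b), take an $(M,n,\eps)$ code. For each non-terminal $u$, fix $Q_u$ as in Lemma~\ref{lemma:descent}. For each terminal $u$, let $Q_u=\delta_u$, and use Lemma~\ref{lemma:classes}(a) to fix $P_u^\circ\equiv\delta_u$ with support $F_u$. Let $t$ bound the lengths of all these chains, and let $\calD$ be the set of the $P_u^\circ$.

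Suppose that all receivers decide $m$ with probability at least $1-\lambda$ under input $x^n$. By Lemma~\ref{lemma:chain}, they do so with probability at least $1-\lambda-Kt\eps$ under input $(Q_{x_1},\ldots,Q_{x_n})$, and hence under some realization of this input. Passing to that realization strictly reduces $|F_{x_i}|$ wherever $x_i$ was not terminal. Starting from $\phi(m)$, we therefore reach a sequence of terminal letters in at most $|\calX|$ rounds. One more use of Lemma~\ref{lemma:chain} gives an input in $\calD^n$ under which
\begin{equation}\label{eq:reach_m}
\bbP(D_1=m)\ge1-\eps-(|\calX|+1)Kt\eps.
\end{equation}
By Lemma~\ref{lemma:witsenhausen}, if $\eps$ is small, then each input in $\calD^n$ has a unique decision $d(P_1,\ldots,P_n)$ of probability at least $1-c\eps$. By \eqref{eq:reach_m}, every message occurs as such a decision.

Under any $P\in\calD$, the common output $V$ takes a single value $v(P)$, because $\Gamma(\supp P)$ is a connected subgraph of $\Gamma(\calX)$. We claim that $d(P_1,\ldots,P_n)$ depends only on $(v(P_1),\ldots,v(P_n))$, which will prove $M\le|\calV|^n$. It suffices to replace a single $P_i$ by some $P_i'\in\calD$ with $v(P_i')=v(P_i)$.

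Generate the outputs at all times other than $i$. For each vertex $(k,y)$ of $\Gamma(\calX)$, let $D_{k,y}$ be the decision that receiver $k$ would make if it observed $y$ at time $i$. Let $w_{\min}$ be the least positive entry of $W$. If $(k,y)$ and $(k',y')$ are adjacent, then some letter sent at time $i$ produces both with probability at least $w_{\min}$. So \eqref{eq:agreement} gives
\begin{equation}
\bbP(D_{k,y}\ne D_{k',y'})\le\eps/w_{\min}.
\end{equation}
Apply this to a spanning tree of the component $v(P_i)$. All the $D_{k,y}$ in that component then coincide, except with probability at most $\eps'=\eps\sum_k|\calY_k|/w_{\min}$. Replacing $P_i$ by $P_i'$ thus changes the law of $D_1$ by at most $\eps'$ in total variation. If $2c\eps+\eps'<1$, it cannot change $d(P_1,\ldots,P_n)$. All the conditions imposed on $\eps$ depend only on $W$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:achievability}]
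For (a), let $\eta=(C^\star-R)/5$, and let $P$ attain the maximum in \eqref{eq:Cstar}. With $\kappa$ from Lemma~\ref{lemma:scores}, set
\begin{equation}
N=\lfloor n^{1/(10\log\kappa)}\rfloor,\qquad n'=n-N.
\end{equation}
If there is a coin letter, the encoder sends it in the first $N$ positions, and the receivers compute $Z_1,\ldots,Z_K$ as in Thm.~\ref{thm:coin}. For a random code, these positions are ignored, and $Z_1=\cdots=Z_K$ is a shared uniform element of $[J]$ with $J=\lfloor\log N\rfloor$. In either case \eqref{eq:coin1}--\eqref{eq:coin3} hold, and
\begin{equation}\label{eq:top_threshold}
\kappa^{2J}\le N^{2\log\kappa}\le n^{1/5}.
\end{equation}

The message is sent in the remaining $n'$ positions. Let $\calT\subseteq\calX^{n'}$ be a type class whose type has the same support as $P$ and tends to $P$. For $c\in\calT$ and $u\in\supp P$, let $B_u(c)$ be the set of positions where $c$ equals $u$, so that $|B_u(c)|=\Theta(n)$. Define
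\begin{equation}
\tau(c)=\max_{u\in\supp P}\sigma(B_u(c),\calQ_u),
\end{equation}
and define $\tau_k(c)$ in the same way from $\sigma_k$. Say that $c$ is \emph{plausible} to receiver $k$ if $\tau_k(c)\le n^{1/5}$. Let $p(c,x)$ be the probability that $c$ is plausible to some receiver when the input in these positions is $x\in\calX^{n'}$.

If $c$ is plausible to receiver $k$, then for each $u\in\supp P$, its output type on $B_u(c)$ is within $O(n^{-1/5})$ of $\calQ_uW_k$. By \eqref{eq:Cstar} and uniform continuity, the empirical mutual information between $c$ and the output is then at least $C^\star-o(1)$. For a fixed output sequence, a uniform element of $\calT$ has this property with probability at most $2^{-nC^\star+o(n)}$, by the method of types \cite[Ch.~2]{CK}. So \eqref{eq:mu} holds for large $n$. Take the codewords $c_1,\ldots,c_M$ and the sets $H(x)$ from Lemma~\ref{lemma:codebook}.

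Receiver $k$ decides $\bot$ if $Z_k=\bot$. Otherwise it forms the set
\begin{equation}
A_k=\{m:\tau_k(c_m)\le\kappa^{2Z_k}\}
\end{equation}
and decides on its least element, or on $\bot$ if it is empty. By \eqref{eq:top_threshold}, the codeword of any message in $A_k$ is plausible to receiver $k$.

To verify \eqref{eq:agreement}, fix an arbitrary input, and let $x$ be its last $n'$ letters. By Lemmas~\ref{lemma:codebook} and \ref{lemma:scores}, except with probability $e^{-\Omega(n^{1/5})}$, no $c_m$ with $m\notin H(x)$ is plausible to any receiver, and
\begin{equation}\label{eq:list_comparable}
\tau(c_m)/\kappa\le\tau_k(c_m)\le\kappa\,\tau(c_m)
\end{equation}
for all $m\in H(x)$ and all $k$. Call $j\in[J]$ \emph{critical} if $\tau(c_m)/\kappa\le\kappa^{2j}<\kappa\,\tau(c_m)$ for some $m\in H(x)$. The critical values are determined by $x$, and there are at most $L$ of them. Outside the exceptional event, the receivers agree whenever the $Z_k$ coincide and are not critical, since then they all abort or the sets $A_k$ coincide. By \eqref{eq:coin1} and \eqref{eq:coin2}, the probability of disagreement is at most
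\begin{equation}
\frac{(L+1)a}{\log N}+e^{-\Omega(n^{1/5})}=O\Big(\frac1{\log n}\Big).
\end{equation}

To verify \eqref{eq:validity}, suppose that message $m$ is sent, so that $x=c_m$ and $\tau(c_m)=1$. By Lemma~\ref{lemma:scores}, $\tau_k(c_m)\le\kappa$ for all $k$, except with probability $e^{-\Omega(n^{1/5})}$. Since $H(c_m)\subseteq\{m\}$, the codeword of another message is plausible to some receiver with probability at most $2^{-n\eta}$. By \eqref{eq:coin1} and \eqref{eq:coin3}, some $Z_k$ equals $\bot$ with probability $O(1/\log n)$. If none of these failures occurs, then $A_k=\{m\}$ for all $k$. This proves (a).

For (b), fix $v\in\calV$. Among the letters that give $V=v$ with positive probability, choose $u$ with $|F_u|$ minimal. Equivalent input distributions induce the same law of $V$, because $V$ is a function of each $Y_k$. If $u$ were not terminal, then some letter in the support of the distribution $Q_u$ of Lemma~\ref{lemma:descent} would give $V=v$ with positive probability, contradicting minimality. So $u$ is terminal, and it gives $V=v$ almost surely. Using one such letter for each $v$, the encoder can produce any desired sequence in $\calV^n$. Every receiver decides on the sequence $V^n$, and these decisions coincide for every input.
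\end{IEEEproof}

\end{document}
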